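\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\title{The $U$-polynomial does not determine\\ the generalized degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{rem}{Remark}
\newtheorem{cla}{Claim}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}

\begin{document}
\maketitle

\begin{abstract}
The $U$-polynomial of Noble and Welsh refines both the Tutte polynomial and the chromatic symmetric function. Markstr\"om asked whether it determines the homomorphism polynomial of order 2, or equivalently Crew's generalized degree sequence. We show that it does not, even among connected bipartite graphs of arbitrarily large girth. In fact, we find exactly which two-state spin models with positive weights have partition functions determined by the $U$-polynomial. We also prove that, within the same class of graphs, the chromatic symmetric function does not determine the $U$-polynomial.
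\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise, and $[n]=\{1,\dots,n\}$. Let $G$ be a graph with $|G|$ vertices. For $W\subseteq V(G)$, let $e(W)$ count the edges with both ends in $W$, and let $d(W)$ count those with exactly one end in $W$. For $B\subseteq E(G)$, let $V(B)$ be the set of ends of edges in $B$. Let $\pi(B)$ be the partition of $V(G)$ into the vertex sets of the components of $(V(G),B)$, and let $\nu(B)=|B|-|G|+|\pi(B)|$.

Noble and Welsh \cite{NW} introduced the {\it $U$-polynomial}
\[
U_G=\sum_{B\subseteq E(G)}t^{\nu(B)}\prod_{C\in\pi(B)}p_{|C|},
\]
where $t,p_1,p_2,\dots$ are indeterminates. It is equivalent to Stanley's Tutte symmetric function and to Brylawski's polychromate (see \cite{MN}). Setting $t=-1$ and reading $-p_j$ as the $j$-th power-sum symmetric function gives $(-1)^{|G|}X_G$, where $X_G$ is the chromatic symmetric function \cite[Theorem 2.5]{Stanley}.

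The {\it generalized degree sequence} of $G$, defined by Crew \cite{Crew}, is the multiset of triples $(|W|,e(W),d(W))$ with $W\subseteq V(G)$. It carries the same information as the polynomial
\[
Z_G(x,y_0,y_1)=\sum_{W\subseteq V(G)}x^{|W|}w_G(W),\qquad w_G(W)=y_0^{e(V(G)\setminus W)}y_1^{e(W)},
\]
which is the partition function of the general two-state spin model. The homogeneous form of $Z_G$ is Markstr\"om's homomorphism polynomial $\mathcal P_2(G)$ \cite{Mar}.

Crew conjectured that $X_T$ determines the generalized degree sequence of a tree $T$. Wang, Yu, and Zhang \cite{WYZ} proved the part concerning subtrees, and Aliste-Prieto, Martin, Wagner, and Zamora \cite{AMWZ} proved the whole conjecture; see also \cite{LT}. For general graphs, $X_G$ does not even determine the degree sequence \cite{OS}. The $U$-polynomial does, and Markstr\"om \cite[Problem 6.4]{Mar} asked the following.

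\begin{prob}[Markstr\"om, 2014]\label{problem}
Does $U_G$ determine $\mathcal P_2(G)$?
\end{prob}

The polynomial $\mathcal P_2(G)$ is determined by the extended $U$-polynomial studied by Merino and Noble \cite{MN}, which also records the number of edges in each component of $(V(G),B)$. Kirillov, Nenashev, Shapiro, and Vaintrob \cite{KNSV} recently separated the ordinary and extended $U$-polynomials by a pair of loopless graphs with multiple edges. They also extended a computation in \cite{Mar} to show that no pair of simple graphs on at most 11 vertices separates them. So Problem \ref{problem} has no counterexample of that size. Nonisomorphic graphs of arbitrarily large girth with equal $U$-polynomials were constructed by Aliste-Prieto, Crew, Spirkl, and Zamora \cite{ACSZ}.

We answer Problem \ref{problem} in the negative. Our examples also show that the theorem for trees in \cite{AMWZ} does not extend to graphs of large girth.

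\begin{thm}\label{main}
For every $g$, there are two connected bipartite graphs of girth at least $g$ with the same $U$-polynomial and different generalized degree sequences.
\end{thm}

This is a consequence of the following classification.

\begin{thm}\label{dichotomy}
Let $x,y_0,y_1$ be positive real numbers. If
\begin{equation}\label{special}
(y_0-1)(y_1-1)(y_0-y_1)(y_0y_1-1)=0,
\end{equation}
then $U_G$ determines $Z_G(x,y_0,y_1)$. Otherwise, for every $g$ there are connected bipartite graphs $G,G'$ of girth at least $g$ with $U_G=U_{G'}$ and $Z_G(x,y_0,y_1)\ne Z_{G'}(x,y_0,y_1)$.
\end{thm}

One step of the proof uses an idea of Wang, Yu, and Zhang \cite{WYZ}. They compare two trees that contract to the same weighted graph, cancel the common term, and differentiate what remains with respect to a power sum. They use this to reconstruct trees, and we use the cancellation to construct graphs. Our two graphs differ at many places, and at each place the two versions have the same contraction. Their terms of order zero in a suitable singleton variable cancel. By the product rule, the first derivative is a {\it sum} over the places, so a linear relation suffices to cancel it. Symmetry removes the terms of higher order.

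Section 2 introduces marked $U$-polynomials and builds the symmetric graphs that we need. Section 3 proves Theorem \ref{dichotomy}. Section 4 applies the same method to compare $X_G$ with $U_G$.

\section{Preliminaries}

Put $v_0=y_0-1$ and $v_1=y_1-1$. Given a vertex set $W$, the {\it spin} $\sigma(u)$ of a vertex $u$ is 1 if $u\in W$ and 0 otherwise. Then $w_G(W)=\prod_{uu'\in E(G)}Y_{\sigma(u)\sigma(u')}$, where
\[
Y=\begin{pmatrix}y_0&1\\1&y_1\end{pmatrix}.
\]
For $C\in\pi(B)$, let $e_B(C)$ be the number of edges of $B$ inside $C$. Writing $Y_{ij}=1+v_i\delta_{ij}$ and expanding, with $0^0=1$, we get
\begin{equation}\label{expand}
w_G(W)=\sum_{B\subseteq E(G)}\ \prod_{C\in\pi(B)}\Bigl(\mathbf 1_{C\cap W=\emptyset}\,v_0^{e_B(C)}+\mathbf 1_{C\subseteq W}\,v_1^{e_B(C)}\Bigr).
\end{equation}
The first half of Theorem \ref{dichotomy} consists of standard specializations.

\begin{prop}\label{easy}
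If \eqref{special} holds, then $U_G$ determines $Z_G(x,y_0,y_1)$.
\end{prop}
\begin{proof}
By \eqref{expand}, $Z_G=\sum_B\prod_{C\in\pi(B)}(v_0^{e_B(C)}+x^{|C|}v_1^{e_B(C)})$. If $v_0=v_1$ or $v_0v_1=0$, each summand depends only on $|B|$ and the sizes of the blocks $C$, and $U_G$ records these. In particular, $U_G$ determines the coefficient $\sum_u y^{|E(G)|-\deg u}$ of $x$ in $Z_G(x,y,y)$, and hence the degree sequence. If $y_0y_1=1$, then $Z_G=y_0^{|E(G)|}\prod_u(1+xy_1^{\deg u})$.
\end{proof}

Until the end of Section 3, we fix an even integer $g\ge6$ and positive numbers $x,y_0,y_1$ with
\begin{equation}\label{standing}
y_0\ne1,\qquad y_0\ne y_1,\qquad y_0y_1\ne1,
\end{equation}
and we write $Z_G$ for the value at this point. We allow $y_1=1$ for now, and we allow $t$ to be either an indeterminate or the number $-1$. Both options are needed in Section 4.

A {\it bigraph} is a bipartite graph whose two sides are labeled 0 and 1. Let $A$ be a bigraph, and let $S\subseteq V(A)$ be a set of {\it marked} vertices. The {\it type} $\tau(C)$ of a set $C\subseteq V(A)$ lists its numbers of marked and unmarked vertices on each side. Take an indeterminate $p_\tau$ for each type with at least two vertices. For a single vertex, put $p_\tau=0$ if it is marked and $p_\tau=1$ if it is not. Define
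\[
U_{A,S}=\sum_{B\subseteq E(A)}t^{\nu(B)}\prod_{C\in\pi(B)}p_{\tau(C)},\qquad
\Phi_{A,S}=\sum_{W\subseteq S}(-1)^{|W|}w_A(W).
\]
Only the sets $B$ with $S\subseteq V(B)$ contribute to $U_{A,S}$. Both $U_{A,S}$ and $\Phi_{A,S}$ are multiplicative over disjoint unions. By \eqref{expand},
\begin{equation}\label{phi}
\Phi_{A,S}=\sum_{B\subseteq E(A)}\ \prod_{C\in\pi(B)}\Bigl(v_0^{e_B(C)}+\mathbf 1_{C\subseteq S}\,(-1)^{|C|}v_1^{e_B(C)}\Bigr).
\end{equation}
Define a ring homomorphism $\theta:\mathbb Q[p_\tau]\to\mathbb R$ as follows. For a type $\tau$ with $n$ vertices, let $\theta(p_\tau)=v_0^{n-1}+(-1)^nv_1^{n-1}$ if all of them are marked, and let $\theta(p_\tau)=v_0^{n-1}$ otherwise. Then \eqref{phi} gives
\begin{equation}\label{forest}
\Phi_{T,S}=\theta(U_{T,S})\quad\text{for every forest }T.
\end{equation}

Next we describe our source of symmetry. Let $V$ be a finite set divided into sides 0 and 1, and let $\HH$ be a family of nonempty subsets of $V$. A {\it partial automorphism} of $\HH$ is a side-preserving bijection $\phi:J\to J'$ between subsets of $V$ such that, for $E\subseteq J$, we have $E\in\HH$ if and only if $\phi E\in\HH$. The next lemma is a form of the extension theorem of Hrushovski \cite{Hru} and Herwig \cite{Her}. We include a proof by the method of Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril \cite{HKN}.

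\begin{lem}\label{eppa}
There are a finite set $\Omega\supseteq V$, with sides $\Omega_0,\Omega_1$ extending those of $V$, and a family $\E$ of subsets of $\Omega$ with the following properties. The members of $\E$ contained in $V$ are exactly the members of $\HH$. Every partial automorphism of $\HH$ extends to an element of the group $\Gamma$ of side-preserving permutations of $\Omega$ that preserve $\E$.
\end{lem}
\begin{proof}
Let $\Omega$ consist of the pairs $(u,f)$, where $u\in V$ and $f$ maps the subsets of $V$ containing $u$ to $\mathbb F_2$. Give $(u,f)$ the side of $u$. Let $\E$ consist of the sets $\{(u,f_u):u\in E\}$ with $E\subseteq V$ and $\sum_{u\in E}f_u(E)=1$. Order $V$, and identify $u$ with $(u,\chi_u)$, where $\chi_u(E)=1$ exactly when $E\in\HH$ and $u=\min E$. This gives the first property.

Let $\phi:J\to J'$ be a partial automorphism, and extend it to a side-preserving permutation of $V$. For each $E\subseteq V$, choose elements $c(u,E)\in\mathbb F_2$, $u\in E$, with sum zero, such that $c(u,E)=\chi_u(E)+\chi_{\phi u}(\phi E)$ for $u\in E\cap J$. If $E\subseteq J$, the prescribed values already have sum zero; otherwise we adjust one value outside $J$. The map $(u,f)\mapsto(\phi u,f')$, where $f'(\phi E)=f(E)+c(u,E)$, lies in $\Gamma$ and agrees with $\phi$ on $J$.
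\end{proof}

We now realize $\Gamma$ by automorphisms of graphs. A {\it pendant} is a rooted connected bipartite graph $R$ with no cycle shorter than $g$. Let $z_i(R)$ be the part of $Z_R$ in which the root has spin $i$.

\begin{lem}\label{pendant}
The ratio $z_1(R)/z_0(R)$ takes infinitely many values on pendants.
\end{lem}
\begin{proof}
The positive number $z_1(R)/(xz_0(R))$ is multiplicative when pendants are glued at their roots. So it suffices to find one pendant with $z_1\ne xz_0$. A single edge works unless $y_0+x=1+xy_1$.

Suppose that these two numbers have a common value $s$. Then $x\ne1$, since $y_0\ne y_1$. The matrix $P=Y\operatorname{diag}(1,x)$ has the eigenvalue $s$, with right eigenvector $(1,1)^{\mathsf T}$ and left eigenvector $(1,x)$. Its other eigenvalue $s'$ is nonzero, since $y_0y_1\ne1$. For the cycle of length $g$ we have $z_i=(P^g)_{ii}$, so
\[
z_0=\frac{s^g+x(s')^g}{1+x},\qquad z_1=\frac{xs^g+(s')^g}{1+x}.
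\]
Hence $z_1-xz_0=(1-x)(s')^g\ne0$.
\end{proof}

Summing over the interior spins of a path of length $n$ gives the positive invertible matrix $M^{(n)}=Y(\operatorname{diag}(1,x)Y)^{n-1}$. The number
\[
\kappa_n=\log\frac{M^{(n)}_{00}M^{(n)}_{11}}{M^{(n)}_{01}M^{(n)}_{10}}
\]
is nonzero, and it tends to 0 by the Perron--Frobenius theorem. Given $\Omega$ and $\Gamma$ as in Lemma \ref{eppa}, put $n_0=g$ and fix an odd $n_1>g$ with $|\Omega|\,|\kappa_{n_1}|<|\kappa_{n_0}|$.

For a nonempty $S\subseteq\Omega$ and a pendant $R$, build a graph $H(S,R)$ from the independent set $\Omega$ as follows. For each $\gamma\in\Gamma$, add a copy of $R$, and join its root to each $u\in\gamma S\cap\Omega_s$ by a new path of length $n_s$, for $s=0,1$. A {\it host} is obtained by gluing finitely many graphs $H(S,R)$ along $\Omega$, at least one of which has $S=\Omega$.

A host $H$ is connected and bipartite, with $\Omega_0$ and $\Omega_1$ on opposite sides. It has no cycle shorter than $g$, and distinct points of $\Omega$ are at distance more than $g$. Every element of $\Gamma$ extends to an automorphism of $H$. For $W\subseteq\Omega$, define
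\[
h_H(W)=\sum_{W'\subseteq V(H)\setminus\Omega}x^{|W'|}w_H(W\cup W'),
\]
and define $h_{H(S,R)}$ in the same way. These functions are positive and $\Gamma$-invariant. Gluing multiplies them, as in the graph algebras of \cite{Lov}.

\begin{lem}\label{hosts}
Every $\Gamma$-invariant real function on the subsets of $\Omega$ is a linear combination of functions $h_H$ of hosts.
\end{lem}
\begin{proof}
We first show that the functions $h_{H(S,R)}$ separate the orbits of $\Gamma$. Summing over the spins of the roots gives
\[
h_{H(S,R)}(W)=\prod_{\gamma\in\Gamma}\bigl(z_0(R)\alpha_\gamma(W)+z_1(R)\beta_\gamma(W)\bigr),
\]
where $\alpha_\gamma,\beta_\gamma>0$ do not depend on $R$, and
\[
\log\frac{\beta_\gamma(W)}{\alpha_\gamma(W)}=c_S+\kappa_{n_0}|\gamma S\cap W\cap\Omega_0|+\kappa_{n_1}|\gamma S\cap W\cap\Omega_1|
\]
for a constant $c_S$. By the choice of $n_1$, this ratio determines $|\gamma S\cap W|$.

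Suppose that all the functions $h_{H(S,R)}$ agree at $W$ and $W'$. By Lemma \ref{pendant}, for each $S$ the polynomial $\prod_\gamma(\alpha_\gamma+\rho\beta_\gamma)$ in $\rho$ is the same for $W$ and $W'$. Comparing roots, we see that the multisets $\{|\gamma S\cap W|\}_\gamma$ and $\{|\gamma S\cap W'|\}_\gamma$ coincide. Taking $S=W$ shows that $\gamma W\subseteq W'$ for some $\gamma$; this is trivial if $W=\emptyset$. By symmetry $|W|=|W'|$, so $W'=\gamma W$.

A unital algebra of functions on a finite set that separates points contains all functions. So products of the $h_{H(S,R)}$ span the invariant functions. They still do after multiplication by one fixed positive function $h_{H(\Omega,R)}$.
\end{proof}

\section{Bipartite graphs of large girth}

We first turn a linear relation among the markings of one bigraph into a pair of graphs. The local change that we use moves a pendant edge from one end of an edge $ab$ to the other, so that contracting $ab$ gives the same graph in both cases. This is the move in \cite[Corollary 3.2]{OS} and \cite[Section 2]{WYZ}.

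\begin{lem}\label{transfer}
Let $A$ be a bigraph of girth at least $g$. Suppose that $S_1,\dots,S_m\subseteq V(A)$, not necessarily distinct, and $\epsilon_1,\dots,\epsilon_m\in\{1,-1\}$ satisfy
\[
\sum_{i=1}^m\epsilon_iU_{A,S_i}=0\qquad\text{and}\qquad\sum_{i=1}^m\epsilon_i\Phi_{A,S_i}\ne0.
\]
Then there are connected bipartite graphs $G,G'$ of girth at least $g$ with $U_G=U_{G'}$ and $Z_G\ne Z_{G'}$.
\end{lem}
\begin{proof}
Put $N=2m$ and $\epsilon_{m+i}=-\epsilon_i$ for $i\in[m]$. For each $i\in[N]$, add to $A$ three new vertices $a_i,b_i,c_i$ and the edge $a_ib_i$. Obtain $F$ by joining $c_i$ to $a_i$ when $\epsilon_i=1$, and to $b_i$ when $\epsilon_i=-1$. Obtain $F'$ by making the opposite choice for every $i$. Let
\[
D=\{a_i,b_i:i\in[N]\},\qquad K=\{c_i:i\in[N]\},\qquad V=V(A)\cup D,
\]
with each $a_i$ on side 0 and each $b_i$ on side 1. We call the two sides of $V$ and the set $K$ the three {\it classes}. Let $\HH=\{E_1,\dots,E_m\}$, where
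\[
E_i=S_i\cup(D\setminus\{b_i\}).
\]
These sets are distinct. Take $\Omega,\E,\Gamma$ from Lemma \ref{eppa}.

Attaching a pendant $R$ by an edge to a vertex of spin $s$ contributes the factor $\ell_s=Y_{s0}z_0(R)+Y_{s1}z_1(R)$. Since $Y$ is invertible and $v_0\ne0$, Lemma \ref{pendant} lets us fix $R$ so that
\begin{equation}\label{ell}
\ell_0\ne\ell_1\qquad\text{and}\qquad q:=v_0\ell_0+v_1\ell_1\ne0.
\end{equation}
For a host $H$, let $\widehat H$ be the disjoint union of $H$ and $N$ copies of $R$ rooted at $c_1,\dots,c_N$. Put $G=\widehat H\cup F$ and $G'=\widehat H\cup F'$. These graphs are connected. They are bipartite, because edges inside $V$ join opposite sides and each $c_i$ is attached by a bridge. Every cycle lies in $A$, lies in a pendant, or contains one of the long paths of $H$. So their girth is at least $g$.

\begin{cla}
For every host $H$, we have $U_G=U_{G'}$.
\end{cla}

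For $B\subseteq E(F)$, consider the terms of $U_G$ indexed by edge sets meeting $E(F)$ in exactly $B$. Their sum is $t^{\nu(B)}\Psi(B)$, where
\[
\Psi(B)=\sum_{I\subseteq E(\widehat H)}t^{\nu(I\cup B)-\nu(B)}\prod_{C\in\pi(I\cup B)}p_{|C|}.
\]
Define $\Psi(B)$ for $B\subseteq E(F')$ by the same formula. The exponent of $t$ equals $|I|+|\pi(I\cup B)|-|\pi(B)|$, so $\Psi(B)$ depends only on $\pi(B)$. Each element of $\Gamma$, combined with any permutation of $K$, extends to an automorphism of $\widehat H$. By Lemma \ref{eppa}, we obtain the following property for edge sets $B,B'$, each taken from $F$ or $F'$.

\begin{itemize}
\item[$(*)$] Suppose that a bijection $V(B)\to V(B')$ preserves classes, takes blocks to blocks, and restricts to a partial automorphism of $\HH$ on $V(B)\cap V$. Then $\Psi(B)=\Psi(B')$.
\end{itemize}

We split the sum of $t^{\nu(B)}\Psi(B)$ into three parts, and show that each part is the same for $F$ and $F'$.

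\medskip
{\it Case} 1. $D\subseteq V(B)$.

One of $a_i,b_i$ is a leaf, so $B$ contains every edge $a_ib_i$. Exchanging $a_ic_i$ with $b_ic_i$ for all $i$ is then a bijection between these edge sets of $F$ and those of $F'$. It preserves $\pi(B)$ and $\nu(B)$.

\medskip
{\it Case} 2. $D\not\subseteq V(B)$, and $E_i\subseteq V(B)$ for some $i\in[m]$.

Here $b_i$ is the only isolated vertex in $D$, so these terms belong to the first derivative with respect to a variable counting such vertices. In particular, $E_i$ is the only member of $\HH$ in $V(B)$. We have $a_ib_i\notin B$, and hence $a_ic_i\in B$. So $\epsilon_i=1$ if we are in $F$, and $\epsilon_i=-1$ if we are in $F'$.

For such an $i$, the sets $B$ in this case are precisely those consisting of the edge $a_ic_i$, all edges $a_jb_j$ with $j\ne i$, any $k$ of the $N-1$ edges at the vertices $c_j$ with $j\ne i$, and any $B_0\subseteq E(A)$ with $S_i\subseteq V(B_0)$. Also $\nu(B)=\nu(B_0)$.

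Let $\mu$ be the monomial $\prod_{C\in\pi(B_0)}p_{\tau(C)}$, with types taken relative to $S_i$. Suppose that $B'$, with index $i'$, has the same $k$ and $\mu$. Then there is a class-preserving bijection $V(B)\to V(B')$ taking blocks to blocks and $E_i$ to $E_{i'}$. By $(*)$, the value $\Psi(B)$ therefore depends only on $k$ and $\mu$; call it $\Psi_{k,\mu}$. Let $L$ be the $\mathbb Q[t]$-linear map sending each such $\mu$ to $\sum_k\binom{N-1}{k}\Psi_{k,\mu}$. The totals for $F$ and $F'$ are
\[
L\Bigl(\sum_{i\in[m]:\,\epsilon_i=1}U_{A,S_i}\Bigr)\qquad\text{and}\qquad L\Bigl(\sum_{i\in[m]:\,\epsilon_i=-1}U_{A,S_i}\Bigr),
\]
which are equal by hypothesis.

\medskip
{\it Case} 3. $V(B)$ contains neither $D$ nor any member of $\HH$.

Define the {\it shape} of $B$ to be the multiset of triples counting the vertices of each class in each nonsingleton block. By $(*)$, in this case $\Psi(B)$ depends only on the shape. So it suffices to compare the sums of $t^{\nu(B)}$ for each shape.

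Exchanging the indices $i$ and $m+i$ gives a class-preserving isomorphism $F\to F'$. Hence these sums agree when taken over all edge sets of the given shape. They also agree in Cases 1 and 2, since those arguments used only $(*)$, which also holds for the indicator function of a shape. Subtracting proves Claim 1.

\begin{cla}
For some host $H$, we have $Z_G\ne Z_{G'}$.
\end{cla}

Let $u_i$ and $u_i'$ be the neighbors of $c_i$ in $F$ and $F'$. For $W\subseteq V$, put
\[
\Delta(W)=w_A(W\cap V(A))\prod_{i=1}^NY_{\sigma(a_i)\sigma(b_i)}\cdot\Bigl(\prod_{i=1}^N\ell_{\sigma(u_i)}-\prod_{i=1}^N\ell_{\sigma(u_i')}\Bigr).
\]
Then $Z_G-Z_{G'}=\sum_{W\subseteq\Omega}x^{|W|}h_H(W)\Delta(W\cap V)$. Suppose that this vanishes for all hosts. By Lemma \ref{hosts}, it still vanishes when $h_H(W)$ is replaced by the invariant function $(-x)^{-|W|}\,|\{E\in\E:W\subseteq E\}|$. Thus
\[
0=\sum_{E\in\E}\ \sum_{W\subseteq E}(-1)^{|W|}\Delta(W\cap V).
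\]
The inner sum is zero if $E$ has a point outside $V$. So only $E_1,\dots,E_m$ contribute.

For $E=E_i$, each of the two products in $\Delta$ gives a sum that factors over $A$ and the $N$ triples. The factor for $A$ is $\Phi_{A,S_i}$. For $j\ne i$, whichever neighbor $c_j$ has, the factor is
\[
\sum_{r,s\in\{0,1\}}(-1)^{r+s}Y_{rs}\ell_r=q.
\]
In the $i$-th triple, $b_i$ has spin 0. The factor is $y_0\ell_0-\ell_1$ if $c_i$ is adjacent to $a_i$, and $y_0\ell_0-\ell_0$ if it is adjacent to $b_i$. Therefore
\[
0=(\ell_0-\ell_1)\,q^{N-1}\sum_{i=1}^m\epsilon_i\Phi_{A,S_i},
\]
contrary to \eqref{ell} and the hypothesis. This proves Claim 2 and the lemma.
\end{proof}

Lemma \ref{transfer} requires a relation with integer coefficients. We next show that marked forests can stand in for polynomial coefficients. For a bigraph $T$ that is a forest, let $M(T)$ be the $\mathbb Q$-span of the polynomials $U_{T,S}$ with $S\subseteq V(T)$. Let
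\[
\R=\{\alpha/\beta:\ \alpha,\beta\in M(T)\text{ for some forest }T,\ \theta(\beta)\ne0\}.
\]
Since $M(T)M(T')\subseteq M(T\sqcup T')$, this is a $\mathbb Q$-algebra of rational functions. The homomorphism $\theta$ extends to $\R$, and $r\in\R$ is a unit whenever $\theta(r)\ne0$. Note that $\theta(U_{T,\emptyset})=y_0^{|E(T)|}\ne0$. Hence
\begin{equation}\label{units}
M(T)\subseteq\beta\R=U_{T,\emptyset}\R\qquad\text{for every }\beta\in M(T)\text{ with }\theta(\beta)\ne0.
\end{equation}

\begin{lem}\label{paths}
If $\tau$ is the type of the vertex set of a marked path, then $p_\tau\in\R$.
\end{lem}
\begin{proof}
For a marked path $(P,S)$ of type $\tau$, the difference $U_{P,S}-p_\tau$ is a polynomial in the variables of shorter paths. So, by induction on $|P|$, it suffices to show that $M(P)\subseteq\R$ at each step. The case $|P|=1$ is trivial.

\medskip
{\it Case} 1. $|P|\in\{2,3\}$.

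Write $a,\dot a$ for unmarked and marked vertices on side 0, and $b,\dot b$ for those on side 1. An alternating word $\omega$ describes a marked path. Let $[\omega]$ be its marked $U$-polynomial and $p_\omega$ the variable of its type. Put $u_2=[ab]$, $u_3=[bab]$, and $u_4=[abab]$.

For $r,s\in\{b,\dot b\}$, let $D(r,s)=[ar\dot as]-[\dot aras]$. The terms omitting the last edge cancel, and so do the terms using all three edges. Since $p_a=1$ and $p_{\dot a}=0$, what remains is
\[
D(r,s)=[ar]p_{\dot as}+p_{r\dot as}-[\dot ar]p_{as}.
\]
We have $[\dot as]=p_{\dot as}$, $[as]=p_{as}+p_s$, and $[r\dot as]=p_{r\dot as}+p_r[\dot as]+p_s[\dot ar]$. Therefore
\begin{equation}\label{P4}
D(r,s)=[r\dot as]-p_r[\dot as]+[ar][\dot as]-[as][\dot ar].
\end{equation}
In particular, $D_k=T_k-L_k$ in each row of the following table.
\[
\begin{array}{c|ccc}
k&D_k&T_k&L_k\\ \hline
0&D(b,b)&[b\dot ab]&[\dot ab]\\
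1&D(b,\dot b)+D(\dot b,b)&2[b\dot a\dot b]&[\dot a\dot b]\\
2&D(\dot b,\dot b)&[\dot b\dot a\dot b]&0
\end{array}
\]
It follows that, for $k=1,2$,
\[
\Xi_k:=T_kL_0-T_0L_k=D_kL_0-D_0L_k=D_kT_0-D_0T_k.
\]
Now $\theta(\Xi_2)=(v_0^2-v_1^2)v_0$. By \eqref{standing}, this vanishes only if $v_1=-v_0$. In that case $\theta(L_1)=0$ and $\theta(T_1)=2v_0^2$, so $\theta(\Xi_1)=2v_0^3\ne0$. Choose $k$ with $\theta(\Xi_k)\ne0$. Applying \eqref{units} to the three expressions for $\Xi_k$ gives $u_3u_2\R=u_4u_2\R=u_4u_3\R$. Thus
\[
u_2\R=u_3\R=u_4\R.
\]

Let $\delta=[a\dot b][\dot ab]-[ab][\dot a\dot b]$. Then
\[
\theta(\delta)=v_0^2-y_0(v_0+v_1)=1-y_0y_1\ne0,
\]
so $\delta\R=u_2^2\R$ by \eqref{units}. On the other hand, \eqref{P4} gives $\delta=D(\dot b,b)-[\dot b\dot ab]\in u_2\R$. Hence $u_2\in\R$, and so $u_3\in\R$. By \eqref{units}, this deals with the edge and with the three-vertex path centered on side 0. Exchanging the sides deals with the other three-vertex path.

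\medskip
{\it Case} 2. $|P|\ge4$.

Let $u$ and $u'$ be the first and third vertices of $P$, and put $\beta=U_{P,\{u'\}}-U_{P,\{u\}}$. These vertices lie on the same side, so the terms using all edges cancel. By induction, $\beta\in\R$. Their degrees are 1 and 2, so \eqref{forest} gives $\theta(\beta)=y_0^{|P|-2}-y_0^{|P|-3}\ne0$. Now $M(P)\subseteq\beta\R\subseteq\R$ by \eqref{units}.
\end{proof}

Let $Q$ be the cycle of length $g$, regarded as a bigraph.

\begin{coro}\label{criterion}
Suppose that elements $r_S\in\R$, for $S\subseteq V(Q)$, satisfy
\[
\sum_Sr_SU_{Q,S}=0\qquad\text{and}\qquad\sum_S\theta(r_S)\Phi_{Q,S}\ne0.
\]
Then the conclusion of Lemma \ref{transfer} holds.
\end{coro}
\begin{proof}
Using a common denominator, write $r_S=\alpha_S/\beta$ with all $\alpha_S,\beta$ in one space $M(T)$ and $\theta(\beta)\ne0$. Let $A=T\sqcup Q$. Expanding each $\alpha_S$ turns $\sum_S\alpha_SU_{Q,S}=0$ into a rational linear relation among the polynomials $U_{A,S'}$. By \eqref{forest}, the same combination of the numbers $\Phi_{A,S'}$ equals $\theta(\beta)\sum_S\theta(r_S)\Phi_{Q,S}\ne0$. Clear denominators, repeat sets so that all coefficients are $\pm1$, and apply Lemma \ref{transfer}.
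\end{proof}

For $S\subseteq V(Q)$, write
\[
U_{Q,S}=f_S+t\lambda_S,
\]
where $f_S$ is the sum over the proper subsets of $E(Q)$, and $\lambda_S$ is the variable of the type of $V(Q)$. By Lemma \ref{paths}, both $f_S$ and $\lambda_S$ lie in $\R$. By \eqref{phi},
\begin{equation}\label{cycle}
\Phi_{Q,S}-\theta(f_S)=v_0^g+\mathbf 1_{S=V(Q)}\,v_1^g,\qquad
\theta(\lambda_S)=v_0^{g-1}+\mathbf 1_{S=V(Q)}\,v_1^{g-1}.
\end{equation}
Let $I$ be a pair of adjacent vertices of $Q$, and let $J$ be a pair at distance 3. Then $\lambda_I=\lambda_J$, so
\begin{equation}\label{eta}
\eta:=U_{Q,I}-U_{Q,J}=f_I-f_J\in\R,\qquad
\theta(\eta)=\Phi_{Q,I}-\Phi_{Q,J}=y_0^{g-4}(y_0y_1-1)\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Proposition \ref{easy}, we may assume that \eqref{special} fails. Thus \eqref{standing} holds and $v_1\ne0$. Increasing $g$ if necessary, we may take it to be even and at least 6. Let $t$ be an indeterminate and put $O=V(Q)$. Eliminating $t$ between $U_{Q,O}$ and $U_{Q,\emptyset}$ gives
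\[
\eta\lambda_\emptyset\,U_{Q,O}-\eta\lambda_O\,U_{Q,\emptyset}-(\lambda_\emptyset f_O-\lambda_Of_\emptyset)(U_{Q,I}-U_{Q,J})=0.
\]
This is a relation with coefficients in $\R$. Apply $\theta$ to its coefficients and replace each $U_{Q,S}$ by $\Phi_{Q,S}$. By \eqref{cycle} and \eqref{eta}, the result is
\[
\theta(\eta)\Bigl(v_0^{g-1}(v_0^g+v_1^g)-(v_0^{g-1}+v_1^{g-1})v_0^g\Bigr)=\theta(\eta)(v_0v_1)^{g-1}(v_1-v_0)\ne0.
\]
Corollary \ref{criterion} now provides $G$ and $G'$.
\end{proof}

Theorem \ref{main} follows by taking $(x,y_0,y_1)=(1,2,3)$.

\begin{rem}
The graphs obtained here are very large, and Claim 2 does not single out a particular host. The least order of a counterexample to Problem \ref{problem} remains unknown; by \cite{KNSV}, it is at least 12.
\end{rem}

\section{The chromatic symmetric function}

For a forest, $\nu(B)=0$ for all $B$, so the chromatic symmetric function and the $U$-polynomial are equivalent. This equivalence also fails for graphs of large girth.

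\begin{thm}
For every $g$, there are connected bipartite graphs $G,G'$ of girth at least $g$ with $X_G=X_{G'}$ and $U_G\ne U_{G'}$.
\end{thm}
\begin{proof}
We may assume that $g$ is even and at least 6. Take $t=-1$ and $(x,y_0,y_1)=(1,2,1)$, which satisfies \eqref{standing}. In the notation of Section 3,
\[
\eta\,U_{Q,\emptyset}-(f_\emptyset-\lambda_\emptyset)(U_{Q,I}-U_{Q,J})=0.
\]
By \eqref{cycle} and \eqref{eta}, the corresponding combination of the numbers $\Phi_{Q,S}$ equals
\[
\theta(\eta)(v_0^g+v_0^{g-1})=2\theta(\eta)\ne0.
\]
Corollary \ref{criterion} gives connected bipartite graphs $G,G'$ of girth at least $g$ whose $U$-polynomials agree at $t=-1$, and for which $Z_G(1,2,1)\ne Z_{G'}(1,2,1)$. The first property says that $X_G=X_{G'}$. By Proposition \ref{easy}, the second implies that $U_G\ne U_{G'}$ as polynomials in $t,p_1,p_2,\dots$.
\end{proof}

\end{document}
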